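\documentclass[a4paper,reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.45cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}^+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Law}{\mathrm{Law}}

\title{Exact order of the mean-field limit\\ for interacting branching diffusions}
\author{Claude}
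\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, up to multiplicative constants, how fast a system of about $K$ mean-field interacting branching diffusions in $\RR^d$ approaches its large population limit in the dual bounded-Lipschitz norm. The coefficients are Lipschitz, the birth and death rates may depend on the position and on the whole population, and litter sizes have finite variance. For any initial configuration, the expected supremum in time of the error is bounded by the initial error plus an explicit function of the masses that the limiting initial measure gives to unit cubes. The reverse inequality holds if the diffusion is elliptic. Under a moment condition, the rate is $K^{-1/2}$ for $d=1$, $\sqrt{\log K/K}$ for $d=2$ and $K^{-1/d}$ for $d\geq3$. This improves the bound of Fontbona and Mu\~noz-Hern\'andez, which is never better than $K^{-1/4}$, and covers the two extensions they left open. For possibly degenerate diffusions, with litters having all moments, we show that the error has the order of that of a Poisson sample of the limit. The proofs combine an $L^1$ coupling with independent families and a chaining argument in time.
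\end{abstract}

\section{Introduction and main results}

Many equations of spatial ecology, such as the cross-diffusion system of \cite{SKT}, describe a population by its density. One way to justify such equations is to start from finitely many individuals who move, reproduce and die at random, and to let their number grow. This was carried out by Fournier and M\'el\'eard \cite{FoM} for locally regulated populations, by Fontbona and M\'el\'eard \cite{FM} for non-local cross-diffusion, and by Claisse, Kang and Tan \cite{CKT} for general McKean--Vlasov branching diffusions. These limit theorems come without a rate. The first rate is due to Fontbona and Mu\~noz-Hern\'andez \cite{FMH}, for binary branching with spatially constant birth and death rates. More recently, Cao, Ren and Tan \cite{CRT} proved that the bias of a smooth functional of the population is of the order of the inverse population size, for smooth coefficients and elliptic diffusion. Their result does not apply to the distance between the population and its limit, which is not a smooth functional. To our knowledge, the best bound on this distance is still that of \cite{FMH}.

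In this paper we find the exact order of that distance. Let $\MM$ be the set of finite nonnegative measures on $\RR^d$, and write $|\mu|=\langle\mu,1\rangle$ and $\bar\mu=\mu/|\mu|$. The dual bounded-Lipschitz norm of a finite signed measure $\eta$ is
\[
\|\eta\|=\sup\{\langle\eta,f\rangle:\|f\|_{\BL}\leq1\},\qquad \|f\|_{\BL}=\|f\|_\infty+\Lip(f).
\]
For an integer $K\geq1$, a population of $N^K_t$ individuals at positions $X^n_t$ is encoded by
\[
\mu^K_t=\frac1K\sum_{n=1}^{N^K_t}\delta_{X^n_t}.
\]
It starts from a random state $\mu^K_0$ and evolves by the following rules.
\begin{itemize}
\item For each $k\geq1$, an individual at $x$ gives birth to $k$ new individuals at $x$ at rate $r_k(x,\mu^K_t)$.
\item An individual at $x$ dies at rate $c(x,\mu^K_t)$.
\item Between these events, $\dd X^n_t=b(X^n_t,\mu^K_t)\,\dd t+\sigma(X^n_t,\mu^K_t)\,\dd B^n_t$, with independent $d$-dimensional Brownian motions $B^n$.
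\end{itemize}
We fix a horizon $T>0$ and a nonzero $\mu_0\in\MM$, and always assume the following.

\medskip
\noindent\textbf{Hypothesis (H)}:
\begin{enumerate}
\item[H.1.] $\EE|\mu^K_0|<\infty$.
\item[H.2.] For each $m>0$ there is $L_m$ such that, for all $x,y\in\RR^d$ and all $\mu,\nu\in\MM$ of mass at most $m$, we have $|\sigma(x,\mu)|+c(x,\mu)\leq L_m$ and
\[
|(b,\sigma)(x,\mu)-(b,\sigma)(y,\nu)|+|c(x,\mu)-c(y,\nu)|+\sum_{k\geq1}k|r_k(x,\mu)-r_k(y,\nu)|\leq L_m\bigl(|x-y|+\|\mu-\nu\|\bigr).
\]
\item[H.3.] There are constants $\bar r_k$ with $r_k\leq\bar r_k$ and $\sum_kk^2\bar r_k<\infty$.
\end{enumerate}
Some statements use one of two further conditions, on the initial positions and on ellipticity.
\begin{enumerate}
\item[(I)] Given $N^K_0$, the initial positions are i.i.d.\ with law $\bar\mu_0$.
\item[(E)] There is $\lambda>0$ such that $\sigma\sigma^{\mathrm t}(x,\mu_t)\geq\lambda\,\mathrm{Id}$ for all $x\in\RR^d$ and $t\leq T$.
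\end{enumerate}
Here and below, $(\mu_t)_{t\leq T}$ is the solution starting from $\mu_0$ of
\begin{equation}\label{eq:pde}
\partial_t\mu_t=\mathcal L_{\mu_t}^*\mu_t+g(\cdot,\mu_t)\mu_t,\qquad g=\sum_{k\geq1}kr_k-c,
\end{equation}
where $\mathcal L_\mu$ is the generator of the diffusion with coefficients $b(\cdot,\mu)$ and $\sigma(\cdot,\mu)$. More precisely, it is the weak solution given by the Feynman--Kac formula of Proposition \ref{prop:limit}. In the setting of \cite{FM,FMH} weak solutions are unique, so this is the limit considered there.

The model of \cite{FMH} is the case where $r_1$ is constant, $r_k=0$ for $k\geq2$, $c(x,\mu)$ is proportional to $|\mu|$, and $b,\sigma$ depend on $\mu$ through convolutions with bounded Lipschitz kernels. The hypotheses of that paper imply (H) and (I). Put
\[
I_p(K)=\Bigl(\EE\bigl||\mu^K_0|-|\mu_0|\bigr|^p\Bigr)^{1/p},\qquad M_q(\mu)=\int|x|^q\,\mu(\dd x).
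\]
If the initial masses are bounded in $L^4$ and $M_q(\mu_0)<\infty$ for some $q>2$ (one value of $q$ being excluded), then \cite[Theorem 2]{FMH} gives
\begin{equation}\label{eq:FMH}
\sup_{t\leq T}\EE\|\mu^K_t-\mu_t\|\leq C\Bigl(I_4(K)+K^{-\frac{q-2}{2q}}+K^{-\frac1{\max(d,4)}}\Bigr),
\end{equation}
with an extra factor $\sqrt{\log(1+K)}$ in the last term when $d=4$.

To state our result, let $Q_z=z+[0,1)^d$ for $z\in\ZZ^d$, and define
\[
\Phi_K(\mu)=\frac1K\sum_{z\in\ZZ^d}\psi\bigl(K\mu(Q_z)\bigr),\qquad
\psi(u)=\begin{cases}u,&0\leq u\leq1,\\ \sqrt u,&u>1,\ d=1,\\ \sqrt{u(1+\log u)},&u>1,\ d=2,\\ u^{1-1/d},&u>1,\ d\geq3.\end{cases}
\]
For every $\mu\in\MM$, $\Phi_K(\mu)$ tends to $0$ as $K\to\infty$. Constants $C$ depend only on $d$, $T$, $|\mu_0|$ and the constants in the hypotheses in force. They do not depend on $K$, on the law of $\mu^K_0$, or otherwise on $\mu_0$. We write $A\asymp B$ for $C^{-1}B\leq A\leq CB$.

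\begin{thm}\label{thm:main}
Assume \textnormal{(H)}. For all $K\geq1$,
\begin{equation}\label{eq:upper}
\EE\Bigl(\sup_{t\leq T}\|\mu^K_t-\mu_t\|\Bigr)\leq C\bigl(\EE\|\mu^K_0-\mu_0\|+\Phi_K(\mu_0)\bigr).
\end{equation}
If \textnormal{(E)} also holds, then for all $K\geq1$,
\begin{equation}\label{eq:twosided}
\sup_{t\leq T}\EE\|\mu^K_t-\mu_t\|\asymp\EE\Bigl(\sup_{t\leq T}\|\mu^K_t-\mu_t\|\Bigr)\asymp\EE\|\mu^K_0-\mu_0\|+\Phi_K(\mu_0).
\end{equation}
\end{thm}

No moment of $\mu_0$ and no independence of the initial positions is required. To compare with \eqref{eq:FMH}, let $\alpha=1/\max(d,2)$ and $q_d=\alpha d/(1-\alpha)$, so that $q_1=1$ and $q_d=d/(d-1)$ for $d\geq2$. Define
\[
R_d(K)=\begin{cases}K^{-1/2},&d=1,\\ \sqrt{(1+\log K)/K},&d=2,\\ K^{-1/d},&d\geq3,\end{cases}\qquad
R_{d,q}(K)=\begin{cases}R_d(K),&q>q_d,\\ R_d(K)(1+\log K)^\alpha,&q=q_d,\\ K^{-q/(q+d)},&0<q<q_d.\end{cases}
\]

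\begin{cor}\label{cor:moments}
Assume \textnormal{(H)}, \textnormal{(I)} and $M_q(\mu_0)\leq M$ for some $q>0$. For all $K\geq1$,
\[
\EE\Bigl(\sup_{t\leq T}\|\mu^K_t-\mu_t\|\Bigr)\leq C\bigl(I_1(K)+R_{d,q}(K)\bigr).
\]
This is optimal for every choice of coefficients and every $q>0$. Namely, for each $K$ there is a probability measure $\mu_0$ with $M_q(\mu_0)\leq C_{d,q}$ such that, under \textnormal{(I)}, $\EE\|\mu^K_0-\mu_0\|\geq C_{d,q}^{-1}(I_1(K)+R_{d,q}(K))$.
\end{cor}

Since $q_d\leq2$, the rate is $R_d(K)$ throughout the range $q>2$ of \eqref{eq:FMH}. Thus $K^{-1/4}$ becomes $K^{-1/2}$, $\sqrt{\log K/K}$ and $K^{-1/3}$ in dimensions $1$, $2$ and $3$, and the logarithm disappears in dimension $4$. For $d>4$, the rate $K^{-1/d}$ holds as soon as $q>d/(d-1)$, whereas \eqref{eq:FMH} needs $q\geq2d/(d-2)$. The supremum is now inside the expectation. Moreover, (H) allows local competition, position-dependent rates and non-binary branching, which are left open in \cite[Section 6]{FMH}. In dimension one, $\sqrt K\,\Phi_K(\mu_0)$ increases to $\sum_z\sqrt{\mu_0(Q_z)}$. Under (E), the rate $K^{-1/2}$ therefore requires this sum to be finite, which is the condition found by Gin\'e and Zinn \cite{GZ} for i.i.d.\ samples.

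Without ellipticity, the population may stay on a thin set and converge faster than $\Phi_K(\mu_0)$. We can still identify the order of the left side of \eqref{eq:FMH}. Let $\Pi_\mu$ be a Poisson point measure with intensity $\mu$, and let
\[
\cE_K(\mu)=\EE\bigl\|K^{-1}\Pi_{K\mu}-\mu\bigr\|
\]
be the error made by sampling independently from $\mu$.

\begin{thm}\label{thm:degenerate}
Assume \textnormal{(H)} and $\sum_kk^p\bar r_k<\infty$ for all $p$. For all $K\geq1$,
\begin{equation}\label{eq:degupper}
\sup_{t\leq T}\EE\|\mu^K_t-\mu_t\|\leq C\Bigl(\EE\|\mu^K_0-\mu_0\|+\sup_{t\leq T}\cE_K(\mu_t)\Bigr).
\end{equation}
If \textnormal{(I)} also holds, then
\begin{equation}\label{eq:degtwosided}
K^{-1/2}+\sup_{t\leq T}\EE\|\mu^K_t-\mu_t\|\asymp I_1(K)+\sup_{t\leq T}\cE_K(\mu_t).
\end{equation}
In particular, if $K\mu^K_0$ is Poisson with intensity $K\mu_0$, then $\sup_{t\leq T}\EE\|\mu^K_t-\mu_t\|\asymp\sup_{t\leq T}\cE_K(\mu_t)$.
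\end{thm}

This applies to every model of \cite{FMH}. The term $K^{-1/2}$ cannot be removed from \eqref{eq:degtwosided} in general, as one sees by taking all coefficients equal to zero and $\mu^K_0=\mu_0=\delta_0$.

The proof of \eqref{eq:FMH} goes through the $2$-Wasserstein distance, whose sampling rate \cite{FG} is slower than that of $\|\cdot\|$. We work in $L^1$ throughout. The next section collects the tools we need and describes the argument.

\section{Preliminaries and strategy of the proof}

We set $\bar r=\sum_kk\bar r_k$, $m=2e^{\bar rT}(|\mu_0|+1)$ and $L=L_m$. Note that $\bigl||\mu|-|\nu|\bigr|\leq\|\mu-\nu\|$, that $\|\delta_x-\delta_y\|\leq|x-y|\wedge2$, and that $\|\cdot\|$ is translation invariant. The function $\psi$ is concave, increasing and $1$-Lipschitz, with $\psi(0)=0$; hence it is subadditive. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:Phi}
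Let $\mu,\nu\in\MM$.
\begin{itemize}
\item[\textnormal{a)}] $\Phi_K(\mu)\leq C_d(\Phi_K(\nu)+\|\mu-\nu\|)$.
\item[\textnormal{b)}] $\Phi_K(\mu)\to0$ as $K\to\infty$, and $\min(|\mu|,\sqrt{|\mu|})K^{-1/2}\leq\Phi_K(\mu)\leq|\mu|$.
\item[\textnormal{c)}] If $|\mu|+M_q(\mu)\leq M$, then $\Phi_K(\mu)\leq C_{d,q,M}R_{d,q}(K)$. For each $K$ there is a probability measure $\mu$, with a constant density on each $Q_z$, such that $M_q(\mu)\leq C_{d,q}$ and $\Phi_K(\mu)\geq C_{d,q}^{-1}R_{d,q}(K)$.
\end{itemize}
\end{lem}

We denote by $(\epsilon_i)$ independent uniform signs, independent of everything else, and by $\EE_\epsilon$ the expectation over them. We use the symmetrization inequality $\EE\|\sum_i(\eta_i-\EE\eta_i)\|\leq2\EE\|\sum_i\epsilon_i\eta_i\|$ for independent $\eta_i$, also with a supremum in time inside the expectations \cite[Chapter 6]{LT}. For fixed vectors $v_{il}$, $l\leq n$, in a space with norm $N$, we have
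\begin{equation}\label{eq:max}
\EE_\epsilon\max_{l\leq n}N\Bigl(\sum_i\epsilon_iv_{il}\Bigr)\leq\max_{l\leq n}\EE_\epsilon N\Bigl(\sum_i\epsilon_iv_{il}\Bigr)+\sqrt{2\log n}\,\max_{l\leq n}\Bigl(\sum_iN(v_{il})^2\Bigr)^{1/2}.
\end{equation}
Indeed, by the bounded differences inequality, $N(\sum_i\epsilon_iv_{il})$ minus its mean is sub-Gaussian with variance factor $\sum_iN(v_{il})^2$; see \cite[Sections 2.5 and 6.1]{BLM}.

The lower bounds rely on two known results. The first is the order of the optimal matching cost, in dual form.

\begin{thm}\label{thm:AKT}
Let $V_i,V_i'$ be independent and uniform on $[\frac14,\frac34]^d$. For all $n\geq1$,
\[
\EE\sup_{\Lip(f)\leq1}\sum_{i=1}^n\bigl(f(V_i)-f(V_i')\bigr)\geq C_d^{-1}\psi(n).
\]
\end{thm}

For $d=2$ this is the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}; see also \cite{BL}. For $d=1$ one tests with $f(x)=\pm x$, and for $d\geq3$ with the distance to $\{V_1',\dots,V_n'\}$. The second result is a special case of the two-sided Gaussian bounds of Menozzi, Pesce and Zhang \cite[Theorem 1.2]{MPZ}.

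\begin{thm}\label{thm:MPZ}
Let $\hat b(t,x)$ and $\hat\sigma(t,x)$ be measurable and $L$-Lipschitz in $x$, with $\hat b(t,0)=0$, $|\hat\sigma|\leq L$ and $\hat\sigma\hat\sigma^{\mathrm t}\geq\lambda\,\mathrm{Id}$. The associated diffusion, started from $x$ at time $0$, has a density $p(x,\cdot)$ at time $T$. There is $C=C(d,T,L,\lambda)$ such that $p\leq C$ everywhere, and $p(x,y)\geq C^{-1}$ whenever $|x|,|y|\leq\sqrt d$.
\end{thm}

\subsection{Proof strategy and plan of the paper}

We couple $\mu^K$ with the population $\nu^K$ that starts from the same state and follows the same rules, except that its coefficients are evaluated at $\mu_t$. Write
\[
D_t=\|\mu^K_t-\mu_t\|,\qquad F_t=\|\nu^K_t-\mu_t\|,\qquad G_t=\|\mu^K_t-\nu^K_t\|.
\]
Let $[D]_p$ be the norm of $t\mapsto D_t$ in $L^p([0,T])$, with $[D]_\infty=\sup_{t\leq T}D_t$, and likewise for $F$ and $G$. Let $\EE_0$ denote expectation given the initial positions $x_1,\dots,x_{N^K_0}$. The coupling has the following properties, where $P_t$ is the operator of Proposition \ref{prop:limit}.

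\medskip
\noindent\textbf{Condition (C)}:
\begin{enumerate}
\item[C.1.] $K\nu^K_t=\sum_iZ^i_t$, where the family $Z^i$ starts from $\delta_{x_i}$. Given the initial positions, the families are independent and $\EE_0Z^i_t=\delta_{x_i}P_t$.
\item[C.2.] $\EE[G]_\infty\leq C\bigl(\min\{\EE[D]_2,\EE[F]_2\}+\EE D_0+K^{-1}\bigr)$.
\end{enumerate}
By (C.2), estimates on $F$ pass to $D$ and conversely. By (C.1), estimating $F$ is a problem about sums of independent random measures.

The coupling is built in Section \ref{sec:construction}. It is the synchronous coupling of Sznitman \cite{Szn}, with births and deaths obtained by thinning common Poisson measures; the same device is used in \cite{CKT} to prove well-posedness and stability. Unlike in \cite{FMH}, the two populations need not jump together, and the atoms of $\nu^K$ are not independent.

Section \ref{sec:free} treats $\nu^K$. We group the families by the cube $Q_z$ of their ancestor, as is done for i.i.d.\ samples in \cite{GZ,vdV}, and follow each group in a frame moving with the drift. At a fixed time we use Fourier smoothing as in Bobkov and Ledoux \cite{BL}. Chaining then gives the supremum in time at no cost in the rate.

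Section \ref{sec:general} proves (C.2) and Theorem \ref{thm:main}. The difficulty is that It\^o's formula controls displacements in $L^2$, while mismatched births and deaths are naturally controlled in $L^1$. We handle both with one functional, built like the functions used in pathwise proofs of the Burkholder--Davis--Gundy inequality \cite{BS}. Theorem \ref{thm:degenerate} is proved in Section \ref{sec:degenerate}, and Section \ref{sec:ext} lists what remains open.

\section{Pathwise constructions and coupling algorithm}\label{sec:construction}

We first define the limit. The proof is a standard fixed point argument, given in the Appendix.

\begin{prop}\label{prop:limit}
There is a unique continuous map $t\in[0,T]\mapsto\mu_t\in\MM$ such that $\mu_t=\mu_0P_t$, where
\[
P_tf(x)=\EE\Bigl(f(Y^x_t)\exp\int_0^tg(Y^x_s,\mu_s)\,\dd s\Bigr),\qquad
Y^x_t=x+\int_0^tb(Y^x_s,\mu_s)\,\dd s+\int_0^t\sigma(Y^x_s,\mu_s)\,\dd W_s,
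\]
and $W$ is a Brownian motion. It is a weak solution of \eqref{eq:pde}. For $t\leq T$, $x\in\RR^d$ and every finite signed measure $\eta$,
\begin{equation}\label{eq:P}
\|\eta P_t\|\leq C\|\eta\|,\qquad e^{-LT}\Law(Y^x_t)\leq\delta_xP_t\leq e^{\bar rT}\Law(Y^x_t).
\end{equation}
\end{prop}

\subsection{Coupling algorithm}

Both populations live on a larger one, the \emph{skeleton}, in which nobody dies. The label $u=(i,j)$ denotes the $j$-th member, in order of birth, of the $i$-th family of the skeleton. Each label has a Brownian motion $W^u$ and a Poisson point measure $\mathcal N^u$ on $(0,\infty)\times\{0,1,2,\dots\}\times(0,\infty)$, whose intensity is the product of Lebesgue, counting and Lebesgue measures. These objects are independent of each other and of the initial positions. From its birth on, $u$ carries two positions $X^u_t,Y^u_t$ and two marks $a^u_t,\tilde a^u_t\in\{0,1\}$; before its birth the marks are $0$. We set
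\[
\mu^K_t=\frac1K\sum_ua^u_t\delta_{X^u_t},\qquad Z^i_t=\sum_j\tilde a^{(i,j)}_t\delta_{Y^{(i,j)}_t},\qquad\nu^K_t=\frac1K\sum_iZ^i_t.
\]

\noindent\textbf{Algorithm (A)}:
\begin{itemize}
\item[0.] At time $0$ the members are the $(i,1)$, $i\leq N^K_0$, with both positions equal to $x_i$ and both marks equal to $1$.
\item[1.] Every member $u$, whatever its marks, moves according to
\[
\dd X^u_t=b(X^u_t,\mu^K_t)\,\dd t+\sigma(X^u_t,\mu^K_t)\,\dd W^u_t,\qquad
\dd Y^u_t=b(Y^u_t,\mu_t)\,\dd t+\sigma(Y^u_t,\mu_t)\,\dd W^u_t.
\]
\item[2.] If $u$ is a member and $\mathcal N^u$ has an atom $(t,k,\theta)$ with $k\geq1$ and $\theta\leq\bar r_k$, then $k$ children of $u$ join its family. Their positions are $X^u_t,Y^u_t$ and their marks are
\[
a^u_{t-}\1_{\theta\leq r_k(X^u_t,\mu^K_{t-})},\qquad\tilde a^u_{t-}\1_{\theta\leq r_k(Y^u_t,\mu_t)}.
\]
\item[3.] If $u$ is a member and $\mathcal N^u$ has an atom $(t,0,\theta)$, then $a^u$ is set to $0$ if $\theta\leq c(X^u_t,\mu^K_{t-})$, and $\tilde a^u$ is set to $0$ if $\theta\leq c(Y^u_t,\mu_t)$.
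\end{itemize}

Let $S_i$ be the number of members of family $i$ at time $T$. The $S_i$ depend only on the Poisson measures. They are i.i.d.\ copies of the value at time $T$ of a Markov chain started at $1$ that jumps from $n$ to $n+k$ at rate $n\bar r_k$. For integers $p\geq1$ we have $(n+k)^p-n^p\leq p2^{p-1}k^pn^{p-1}$. Dynkin's formula and Gronwall's lemma therefore show that the chain does not explode and that
\begin{equation}\label{eq:S}
\EE S_1=e^{\bar rT},\qquad\EE S_1^p\leq C\quad\text{whenever }\sum_kk^p\bar r_k<\infty.
\end{equation}
So finitely many births and changes of marks occur before $T$. Between them, Step 1 is a finite system of SDEs with Lipschitz coefficients. The algorithm is thus well defined, and $\mu^K$ has the dynamics described in the introduction.

We extend the paths of each member back to time $0$ along its ancestral line. Given the initial positions and all the Poisson measures, an ancestral line is driven by a concatenation of independent Brownian increments. Consequently,
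\begin{equation}\label{eq:line}
\text{under this conditioning, $(Y^{(i,j)}_t)_{t\leq T}$ has the law of $Y^{x_i}$ for every $j\leq S_i$.}
\end{equation}

\subsection{Verification of condition (C.1)}

The family $Z^i$ is a function of $x_i$ and of $(W^{(i,j)},\mathcal N^{(i,j)})_{j\geq1}$, which gives the independence. Its mean is given by the classical many-to-one formula, whose proof we recall. For bounded $f$, let $w_s(x)$ be the mean of $\langle Z_t,f\rangle$ for a family $Z$ started from $x$ at time $s\leq t$. Let $P^0_{s,v}$ be the transition operators of the diffusion $Y$ killed at rate $c(\cdot,\mu_\cdot)$. Decomposing according to the children of the ancestor gives
\[
w_s=P^0_{s,t}f+\int_s^tP^0_{s,v}\Bigl(\sum_kkr_k(\cdot,\mu_v)\,w_v\Bigr)\dd v.
\]
This equation has a unique bounded solution, which is given by the Feynman--Kac formula with potential $g$. Hence $w_0=P_tf$.

We also record a lower bound on the law of a family. With probability at least $e^{-(\bar r+L)T}$, independently of its Brownian motion, the ancestor has before time $T$ no atom as in Step 2 and no atom $(t,0,\theta)$ with $\theta\leq L$. Therefore, given the initial positions,
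\begin{equation}\label{eq:minor}
\Law(Z^i_t)\geq e^{-(\bar r+L)T}\,\Law(\delta_{Y^{x_i}_t}),\qquad t\leq T.
\end{equation}

\section{Proof of Theorem \ref{thm:main}: pure branching case}\label{sec:free}

In this section we estimate $F$. When the coefficients do not depend on the population, $\nu^K=\mu^K$. We begin with a bound at a fixed time. Let $w(x)=(1+|x|)^d$.

\begin{lem}\label{lem:fourier}
Let $\eta_1,\dots,\eta_n\in\MM$ satisfy $\langle\eta_i,w\rangle\leq A_i$, and let $\Sigma^2=\sum_iA_i^2$. Then
\[
\EE_\epsilon\Bigl\|\sum_{i=1}^n\epsilon_i\eta_i\Bigr\|\leq C_d\,\frac{\psi(n)}{\sqrt n}\,\Sigma.
\]
\end{lem}

\begin{proof}
Let $\xi=\sum_i\epsilon_iw\eta_i$, and let $\phi_\delta$ be the centered Gaussian density with covariance $\delta^2\mathrm{Id}$, where $\delta=n^{-1/d}$. If $\|f\|_{\BL}\leq1$, then $f_0=f/w$ satisfies $|f_0|+|\nabla f_0|\leq C_d/w$. Since $1/w\in L^2$, both the Lipschitz constant and the $H^1(\RR^d)$ norm of $f_0$ are at most $C_d$. We write
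\[
\Bigl\langle\sum_i\epsilon_i\eta_i,f\Bigr\rangle=\langle\xi,f_0-f_0*\phi_\delta\rangle+\langle\xi,f_0*\phi_\delta\rangle.
\]
The first term is at most $C_d\delta\sum_iA_i\leq C_d\delta\sqrt n\,\Sigma$. By the Plancherel and Cauchy--Schwarz theorems, the second is at most
\[
C_d\Bigl(\int_{\RR^d}|\hat\xi(k)|^2\frac{e^{-\delta^2|k|^2}}{1+|k|^2}\,\dd k\Bigr)^{1/2},
\]
where $\hat\xi$ is the Fourier transform of $\xi$. Neither bound depends on $f$. For every $k$ we have $\EE_\epsilon|\hat\xi(k)|^2\leq\Sigma^2$. Finally, $\int e^{-\delta^2|k|^2}(1+|k|^2)^{-1}\dd k$ is at most a constant times $1$, $1+\log(1/\delta)$ or $\delta^{2-d}$, for $d=1$, $d=2$ or $d\geq3$ respectively. In each case this integral and $\delta^2n$ are at most $C_d\psi(n)^2/n$.
\end{proof}

For $z\in\ZZ^d$, let $\varphi^z$ solve $\dot\varphi^z_t=b(\varphi^z_t,\mu_t)$ with $\varphi^z_0=z$. For $x\in Q_z$, the process $\hat Y=Y^x-\varphi^z$ is a diffusion with
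\begin{equation}\label{eq:frame}
|\hat Y_0|\leq\sqrt d,\qquad\hat b(t,y)=b(y+\varphi^z_t,\mu_t)-b(\varphi^z_t,\mu_t),\qquad\hat\sigma(t,y)=\sigma(y+\varphi^z_t,\mu_t).
\end{equation}
In particular $|\hat b(t,y)|\leq L|y|$ and $|\hat\sigma|\leq L$, uniformly in $z$.

\begin{lem}\label{lem:cube}
Let $Z^1,\dots,Z^n$ be independent families whose ancestors start at deterministic points of one cube $Q_z$. Then
\[
\EE\sup_{t\leq T}\Bigl\|\sum_{i=1}^n(Z^i_t-\EE Z^i_t)\Bigr\|\leq C\psi(n).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the moving frame.} For each member $u$ of the skeleton at time $T$, put $\hat Y^u=Y^u-\varphi^z$ and
\[
J_u=1+\sup_{t\leq T}|\hat Y^u_t|+\sup_{s<t\leq T}\frac{|\hat Y^u_t-\hat Y^u_s|}{(t-s)^{1/4}}.
\]
By \eqref{eq:line} and \eqref{eq:frame}, every moment of $J_u$ given the Poisson measures is bounded by a constant. Indeed, the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion control the martingale part of $\hat Y^u$, and Gronwall's lemma controls the drift. Let $A_i=\sum_{j\leq S_i}J_{(i,j)}^{d+1}$ and $\Sigma^2=\sum_iA_i^2$. By the Cauchy--Schwarz inequality and \eqref{eq:S}, $\EE A_i^2\leq C\,\EE S_i^2\leq C$. Hence $\EE\Sigma\leq C\sqrt n$.

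Let $\hat Z^i_t$ be the translate of $Z^i_t$ by $-\varphi^z_t$, and let $\xi_t=\sum_i\epsilon_i\hat Z^i_t$. By symmetrization and translation invariance, it suffices to prove that, for fixed families,
\begin{equation}\label{eq:goal}
\EE_\epsilon\sup_{t\leq T}\|\xi_t\|\leq C\,\frac{\psi(n)}{\sqrt n}\,\Sigma.
\end{equation}
As $\langle\hat Z^i_t,w\rangle\leq A_i$, Lemma \ref{lem:fourier} gives this bound for each single $t$.

\emph{Step 2: nets in time.} We use an auxiliary norm $N$ on finitely supported signed measures. For $d\geq2$ it is $\|\cdot\|$. For $d=1$, let $H_\eta(y)=\eta((y,\infty))$ if $y\geq0$ and $H_\eta(y)=-\eta((-\infty,y])$ if $y<0$, and take the Hilbert norm
\[
N(\eta)^2=\langle\eta,1\rangle^2+\int_\RR(1+y^2)H_\eta(y)^2\,\dd y.
\]
Since $\langle\eta,f\rangle=f(0)\langle\eta,1\rangle+\int f'H_\eta$, we have $\|\eta\|\leq CN(\eta)$. In all dimensions,
\[
N(\delta_x)\leq(1+|x|)^{3/2},\qquad N(\delta_x-\delta_y)\leq\sqrt2\,(1+|x|\vee|y|)\,|x-y|^{1/2}.
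\]
In particular $N(\hat Z^i_t)\leq A_i$. Let $v_i(t)$ be the sum, over the members $u$ of family $i$, of $J_u^{d+1}$ times the number of jumps of $\tilde a^u$ in $(0,t]$. A mark jumps at most twice, so $v_i\leq2A_i$. For $s<t$,
\[
N(\hat Z^i_t-\hat Z^i_s)\leq v_i(t)-v_i(s)+\sqrt2A_i(t-s)^{1/8},
\]
and the square of the right side is at most $4A_i(v_i(t)-v_i(s))+4A_i^2(t-s)^{1/4}$. The increasing function $\omega(t)=t+\Sigma^{-2}\sum_iA_iv_i(t)$ takes values in $[0,T+2]$, and summing over $i$ gives
\[
\sum_iN(\hat Z^i_t-\hat Z^i_s)^2\leq C\Sigma^2|\omega(t)-\omega(s)|^{1/4}.
\]
Cut $[0,T+2]$ into $2^j$ equal intervals, and choose one time in each nonempty preimage under $\omega$. This defines a map $\pi_j\colon[0,T]\to[0,T]$, with at most $2^j$ values and independent of the signs, such that
\begin{equation}\label{eq:net}
\Bigl(\sum_iN(\hat Z^i_t-\hat Z^i_{\pi_jt})^2\Bigr)^{1/2}\leq C\Sigma\,2^{-j/8},\qquad\text{hence}\qquad N(\xi_t-\xi_{\pi_jt})\leq C\sqrt n\,\Sigma\,2^{-j/8}.
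\end{equation}

\emph{Step 3: $d\geq2$.} Take $j=\lceil4\log_2n\rceil$, so that $\|\xi_t-\xi_{\pi_jt}\|\leq C\Sigma$ for all $t$. Apply \eqref{eq:max} and Lemma \ref{lem:fourier} to the values of $\pi_j$. This gives
\[
\EE_\epsilon\sup_{t\leq T}\|\xi_t\|\leq C\Sigma\Bigl(\frac{\psi(n)}{\sqrt n}+\sqrt{1+\log n}\Bigr),
\]
which is \eqref{eq:goal} because $\sqrt{n(1+\log n)}\leq C\psi(n)$ for $d\geq2$.

\emph{Step 4: $d=1$.} By \eqref{eq:net}, $\xi_t=\xi_{\pi_0t}+\sum_{j\geq0}(\xi_{\pi_{j+1}t}-\xi_{\pi_jt})$, with convergence for $N$. As $t$ varies, $\pi_0t$ takes one value and $(\pi_jt,\pi_{j+1}t)$ takes at most $2^{2j+1}$ values. Since $N$ is a Hilbert norm, $\EE_\epsilon N(\sum_i\epsilon_i\eta_i)\leq(\sum_iN(\eta_i)^2)^{1/2}$ for all $\eta_i$. So \eqref{eq:max} and \eqref{eq:net} yield
\[
\EE_\epsilon\sup_{t\leq T}N(\xi_t)\leq\Sigma+C\Sigma\sum_{j\geq0}2^{-j/8}\sqrt{j+1}\leq C\Sigma,
\]
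which is again \eqref{eq:goal}.
\end{proof}

The next lemma is the tool for lower bounds. For $y\in\ZZ^d$, let $V^y$ be uniform on $y+[\frac14,\frac34]^d$.

\begin{lem}\label{lem:lower}
Let $\eta_1,\dots,\eta_n$ be independent finite point measures, $y_1,\dots,y_n\in\ZZ^d$ and $p\in(0,1)$. Assume that $\Law(\eta_i)\geq p\,\Law(\delta_{V^{y_i}})$ for all $i$, and let $n_y=\#\{i:y_i=y\}$. Then, for every $\mu\in\MM$,
\[
\EE\Bigl\|\sum_i\eta_i-\mu\Bigr\|\geq C_d^{-1}p\sum_y\psi(n_y).
\]
\end{lem}

\begin{proof}
We may write $\eta_i=\zeta_i\delta_{V_i}+(1-\zeta_i)\eta_i'$, where $\zeta_i$ is Bernoulli with parameter $p$, $V_i$ has the law of $V^{y_i}$, and all the $\zeta_i,V_i,\eta_i'$ are independent. Replacing the $V_i$ by independent copies $V_i'$ does not change the law of $\sum_i\eta_i$. By the triangle inequality,
\[
2\,\EE\Bigl\|\sum_i\eta_i-\mu\Bigr\|\geq\EE\Bigl\|\sum_y\xi_y\Bigr\|,\qquad\xi_y=\sum_{i:\,y_i=y}\zeta_i(\delta_{V_i}-\delta_{V_i'}).
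\]
Fix a Lipschitz function $\chi$ equal to $1$ on $[\frac14,\frac34]^d$ and to $0$ outside $[\frac18,\frac78]^d$. For any $1$-Lipschitz functions $f_y$, the function $f=\sum_y\chi(\cdot-y)(f_y-f_y(y))$ satisfies $\|f\|_{\BL}\leq C_d$. Since $\xi_y$ has total mass zero, $\langle\xi_y,f\rangle=\langle\xi_y,f_y\rangle$. Hence
\[
C_d\Bigl\|\sum_y\xi_y\Bigr\|\geq\sum_y\sup_{\Lip(f_y)\leq1}\langle\xi_y,f_y\rangle.
\]
Apply Theorem \ref{thm:AKT} given the $\zeta_i$. The $y$-th term has mean at least $C_d^{-1}\EE\psi(\sum_{i:\,y_i=y}\zeta_i)$. This is at least $C_d^{-1}p\,\psi(n_y)$, because $\psi(k)\geq k\psi(n_y)/n_y$ for $k\leq n_y$.
\end{proof}

\begin{prop}\label{prop:free}
We have $\EE[F]_\infty\leq C(\EE D_0+\Phi_K(\mu_0))$. Under \textnormal{(E)}, we also have $\Phi_K(\mu_0)\leq C(\EE D_0+\EE F_T)$.
\end{prop}

\begin{proof}
By (C.1),
\[
\nu^K_t-\mu_t=(\mu^K_0-\mu_0)P_t+\frac1K\sum_z\sum_{i:\,x_i\in Q_z}(Z^i_t-\EE_0Z^i_t).
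\]
Then \eqref{eq:P}, Lemma \ref{lem:cube} and Lemma \ref{lem:Phi} a) give
\[
\EE_0[F]_\infty\leq C\bigl(D_0+\Phi_K(\mu^K_0)\bigr)\leq C\bigl(D_0+\Phi_K(\mu_0)\bigr),
\]
which proves the first claim.

Now assume (E), and define $y(z)\in\ZZ^d$ by $\varphi^z_T\in Q_{y(z)}$. For $x\in Q_z$, Theorem \ref{thm:MPZ} applied to \eqref{eq:frame} shows that the density of $Y^x_T$ is at least $C^{-1}$ on $Q_{y(z)}$. By \eqref{eq:minor}, given the initial positions, Lemma \ref{lem:lower} applies to the $Z^i_T$, with $p=C^{-1}$ and $y_i=y(z)$ for $x_i\in Q_z$. Moreover $|\varphi^z_T-\varphi^{z'}_T|\geq e^{-LT}|z-z'|$, so each $y$ has at most $C$ preimages under $z\mapsto y(z)$. As $\psi$ is increasing,
\[
\psi(n_y)\geq C^{-1}\sum_{z:\,y(z)=y}\psi\bigl(K\mu^K_0(Q_z)\bigr).
\]
Thus $\Phi_K(\mu^K_0)\leq C\,\EE_0F_T$, and we conclude with Lemma \ref{lem:Phi} a).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: general case}\label{sec:general}

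Let $\tau$ be the first time at which the skeleton has more than $Km$ members. Before $\tau$, both $\mu^K_t$ and $\mu_t$ have mass at most $m$, so (H.2) applies with the constant $L$. We write $G^*_t=\sup_{s\leq t}G_s$.

\begin{lem}\label{lem:coupling}
For all $t\leq T$,
\[
\EE G^*_{t\wedge\tau}\leq C\,\EE\Bigl(\Bigl(\int_0^{t\wedge\tau}D_s^2\,\dd s\Bigr)^{1/2}\Bigr).
\]
\end{lem}

\begin{proof}
Say that $u$ is \emph{paired} at time $t$ if $a^u_t=\tilde a^u_t=1$, and \emph{split} at time $t$ if $a^u_s\neq\tilde a^u_s$ for some $s\leq t$. After birth, marks can only go from $1$ to $0$. So a member is paired during an interval, possibly empty, that starts at its birth. A member born paired has a parent that is paired at that moment.

Fix $\gamma>0$ and let $\Gamma_t=(\gamma^2+\int_0^tD_s^2\,\dd s)^{1/2}$. Let $\Delta^u=X^u-Y^u$, defined along the ancestral line. While $u$ is paired, set
\[
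\rho^u_t=\Gamma_t\vee\sup_{s\leq t}|\Delta^u_s|,\qquad h^u_t=\rho^u_t+\frac{|\Delta^u_t|^2}{\rho^u_t}.
\]
We freeze $h^u$ when $u$ stops being paired, and set $h^u_t=0$ if $u$ has not been paired by time $t$. A member born paired starts with the same value of $h$ as its parent. Define
\[
U_t=\frac1K\Bigl(\#\{u\text{ split at time }t\}+\sum_uh^u_t\Bigr).
\]
For $s\leq t$, a member with unequal marks at time $s$ is split at time $t$, and a member paired at time $s$ satisfies $|\Delta^u_s|\leq h^u_t$. Hence $G^*_t\leq U_t$. We now bound the drift of $U$ up to time $\tau$.

\emph{Motion.} Let $u$ be paired, and drop the superscript. The process $\rho$ is continuous, nondecreasing and at least $\gamma$, so
\[
\dd h_t=\Bigl(1-\frac{|\Delta_t|^2}{\rho_t^2}\Bigr)\dd\rho_t+\frac1{\rho_t}\,\dd|\Delta_t|^2.
\]
The bracket lies in $[0,1]$ and vanishes when $|\Delta_t|=\rho_t$. Near a time at which $|\Delta|<\rho$, the process $\rho$ is the maximum of $\Gamma$ and a constant. The first term is therefore at most $\dd\Gamma_t$. By It\^o's formula and (H.2), the drift of $|\Delta|^2$ is at most $C(|\Delta_t|^2+D_t^2)\,\dd t$. Also $|\Delta_t|^2/\rho_t\leq h_t$ and $D_t^2\,\dd t/\rho_t\leq D_t^2\,\dd t/\Gamma_t=2\,\dd\Gamma_t$. So the drift of $h$ is at most $Ch_t\,\dd t+C\,\dd\Gamma_t$.

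\emph{Jumps caused by a paired member $u$.} A litter of $k$ paired children adds $kh^u_t$ to $KU$, and occurs at rate at most $\bar r_k$. A litter of $k$ children with unequal marks adds $k$, and occurs at rate $|r_k(X^u_t,\mu^K_t)-r_k(Y^u_t,\mu_t)|$. A death in only one population adds $1$, and occurs at rate $|c(X^u_t,\mu^K_t)-c(Y^u_t,\mu_t)|$. A death in both populations adds nothing. By (H.2), the compensator of these jumps is at most
\[
\bigl(\bar rh^u_t+L(|\Delta^u_t|+D_t)\bigr)\dd t\leq C(h^u_t+D_t)\,\dd t.
\]

\emph{Jumps caused by other members.} A member with unequal marks is already split. Its children are never paired, and they add to $KU$ at mean rate at most $\bar r$. A member with both marks equal to $0$ has no effect on $U$.

Before $\tau$ there are at most $Km$ paired members. Summing all contributions, we obtain a local martingale $M$ such that, on $[0,T\wedge\tau]$,
\[
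\dd U_t\leq CU_t\,\dd t+C(\dd\Gamma_t+D_t\,\dd t)+\dd M_t,\qquad U_0=\gamma|\mu^K_0|.
\]
Since $\int_0^tD_s\,\dd s\leq\sqrt T\,\Gamma_t$, it follows that $e^{-Ct}U_t\leq U_0+C'\Gamma_t+\int_0^te^{-Cs}\,\dd M_s$. Localizing, taking expectations and using Fatou's lemma, we get
\[
\EE G^*_{t\wedge\tau}\leq\EE U_{t\wedge\tau}\leq C\bigl(\gamma\,\EE|\mu^K_0|+\EE\Gamma_{t\wedge\tau}\bigr).
\]
It remains to let $\gamma\to0$.
\end{proof}

\begin{cor}
Condition \textnormal{(C.2)} holds.
\end{cor}

\begin{proof}
Let $S=K^{-1}\sum_{i\leq N^K_0}S_i$. Then $G^*_T\leq2S$, $\EE S<\infty$ and $\{\tau\leq T\}=\{S>m\}$. Put $\beta(t)=\EE G^*_{t\wedge\tau}$, which is finite. Lemma \ref{lem:coupling} gives $\beta(T)\leq C\,\EE[D]_2$. Since $D\leq F+G$, it also gives
\[
\beta(t)\leq C\,\EE[F]_2+C\,\EE\Bigl(\Bigl(G^*_{t\wedge\tau}\int_0^tG^*_{s\wedge\tau}\,\dd s\Bigr)^{1/2}\Bigr)\leq C\,\EE[F]_2+\frac12\beta(t)+C\int_0^t\beta(s)\,\dd s.
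\]
By Gronwall's lemma, $\beta(T)\leq C\,\EE[F]_2$.

As $\EE G^*_T\leq\beta(T)+2\,\EE(S\1_{S>m})$, it is enough to show that $\EE_0(S\1_{S>m})\leq C(D_0+K^{-1})$. By \eqref{eq:S}, $\EE_0S\leq e^{\bar rT}(|\mu_0|+D_0)$, which settles the case $D_0>1$. If $D_0\leq1$, then $\EE_0S\leq m/2$. On $\{S>m\}$ we then have $S-\EE_0S\geq S/2\geq1$, so
\[
\EE_0(S\1_{S>m})\leq2\,\EE_0\bigl((S-\EE_0S)^2\bigr)=\frac{2|\mu^K_0|\operatorname{Var}(S_1)}{K}\leq\frac CK.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B=\EE D_0+\Phi_K(\mu_0)$. By Lemma \ref{lem:Phi} b), $B\geq C^{-1}K^{-1/2}$. By (C.2) and Proposition \ref{prop:free},
\[
\EE[D]_\infty\leq\EE[F]_\infty+\EE[G]_\infty\leq C\bigl(\EE[F]_\infty+\EE D_0+K^{-1}\bigr)\leq CB,
\]
which is \eqref{eq:upper}.

Assume (E) and let $\Lambda=\sup_{t\leq T}\EE D_t$. To prove \eqref{eq:twosided} we must show that $B\leq C\Lambda$. Proposition \ref{prop:free}, the inequality $F_T\leq D_T+G_T$ and (C.2) give
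\[
B\leq C\bigl(\Lambda+\EE[D]_2+K^{-1}\bigr).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:upper}, $\EE[D]_2\leq(\EE[D]_1\,\EE[D]_\infty)^{1/2}\leq C\sqrt{\Lambda B}$. Hence $B\leq C(\Lambda+K^{-1})$. Since $B\geq C^{-1}K^{-1/2}$, there is a constant $K_0$ such that $B\leq C\Lambda$ for all $K\geq K_0$.

For $K<K_0$ we have $B\leq\Lambda+|\mu_0|$, so it suffices to check that $D_T\geq C^{-1}$ almost surely. If $\mu^K_T=0$, then $D_T=|\mu_T|\geq e^{-LT}|\mu_0|$. Otherwise $\mu^K_T$ has an atom $x$ of mass at least $1/K_0$, while $\mu_T$ has a density bounded by $C$, by Theorem \ref{thm:MPZ} and \eqref{eq:P}. Testing with $(\delta-|\cdot-x|)^+$, $\delta\leq1$, gives $2D_T\geq\delta/K_0-C\delta^{d+1}$. We conclude by taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Under (I), symmetrization given $N^K_0$ yields
\[
\EE D_0\leq I_1(K)+\frac2K\,\EE\Bigl\|\sum_{i\leq N^K_0}\epsilon_i\delta_{x_i}\Bigr\|.
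\]
Group the $x_i$ by cubes, and apply Lemma \ref{lem:fourier} to each group after a translation. The last term is then at most $C\,\EE\Phi_K(\mu^K_0)$, which is at most $C\Phi_K(\EE\mu^K_0)$ by concavity. Since $\|\EE\mu^K_0-\mu_0\|\leq I_1(K)$, Lemma \ref{lem:Phi} a) gives $\EE D_0\leq C(I_1(K)+\Phi_K(\mu_0))$. The upper bound follows from \eqref{eq:upper} and Lemma \ref{lem:Phi} c).

For optimality, let $\mu_0$ be the probability measure given by Lemma \ref{lem:Phi} c). Given $N^K_0$ and the cubes containing the $x_i$, these points are independent and uniform on their cubes. Lemma \ref{lem:lower} with $p=2^{-d}$ gives $\EE\Phi_K(\mu^K_0)\leq C_d\,\EE D_0$. So $\Phi_K(\mu_0)\leq C_d\,\EE D_0$ by Lemma \ref{lem:Phi} a). Finally, $I_1(K)\leq\EE D_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:degenerate}: degenerate diffusions}\label{sec:degenerate}

Write $\cE=\cE_1$, so that $\cE_K(\mu)=\cE(K\mu)/K$. The main point in the next lemma is c): thinning a Poisson sample reduces its error by a power of the thinning parameter, whatever the geometry of $\mu$. Part b) uses optimal couplings of samples, in the spirit of \cite{FMH}, and d) is a version of Le Cam's Poissonization inequality.

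\begin{lem}\label{lem:E}
Let $\mu,\nu\in\MM$.
\begin{itemize}
\item[\textnormal{a)}] $\cE(\mu)\leq\cE(\mu+\nu)\leq\cE(\mu)+\cE(\nu)$.
\item[\textnormal{b)}] $|\cE(\mu)-\cE(\nu)|\leq8\|\mu-\nu\|$.
\item[\textnormal{c)}] There is a universal $\kappa>0$ such that $\cE(p\mu)\leq2p^\kappa\cE(\mu)$ for all $p\in[0,1]$.
\item[\textnormal{d)}] If $\eta_1,\dots,\eta_n$ are independent and each is almost surely either $0$ or a Dirac mass, then $\EE\|\sum_i(\eta_i-\EE\eta_i)\|\leq2\,\cE(\sum_i\EE\eta_i)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Write $\Pi_{\mu+\nu}$ as a sum of independent $\Pi_\mu$ and $\Pi_\nu$, and use Jensen's inequality and the triangle inequality.

b) We may assume that $\mu\neq0$ and $|\mu|\geq|\nu|$. Let $\mu'=(|\nu|/|\mu|)\mu$, so that $\|\mu'-\nu\|\leq2\|\mu-\nu\|$. By a),
\[
|\cE(\mu)-\cE(\mu')|\leq\cE(\mu-\mu')\leq2(|\mu|-|\nu|)\leq2\|\mu-\nu\|.
\]
By Kantorovich--Rubinstein duality, $\mu'$ and $\nu$ have a coupling $\pi$ with $\int(|x-y|\wedge2)\,\dd\pi\leq2\|\mu'-\nu\|$. The two projections of $\Pi_\pi$ realize $\Pi_{\mu'}$ and $\Pi_\nu$ with $\EE\|\Pi_{\mu'}-\Pi_\nu\|\leq2\|\mu'-\nu\|$. Hence $|\cE(\mu')-\cE(\nu)|\leq3\|\mu'-\nu\|\leq6\|\mu-\nu\|$.

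c) Let $\Pi=\Pi_\mu$. Give each of its points an independent Poisson weight of mean $1$, and call the result $\Pi'$. Given $\Pi$, this is a Poisson point measure with intensity $\Pi$. By b),
\[
\EE\|\Pi'-\mu\|\leq\EE\,\cE(\Pi)+\cE(\mu)\leq\cE(\mu)+8\,\EE\|\Pi-\mu\|+\cE(\mu)=10\,\cE(\mu).
\]
On the other hand, sorting the points by weight gives $\Pi'=\sum_kk\Pi^k$, where the $\Pi^k$ are independent Poisson measures with intensities $p_k\mu$ and $p_k=e^{-1}/k!$. Conditioning on $\Pi^k$ and using Jensen's inequality, we obtain $k\,\cE(p_k\mu)\leq10\,\cE(\mu)$. Thus $\cE(p_{20}\mu)\leq\cE(\mu)/2$ for every $\mu$. Iterating and using a) proves the claim with $\kappa=\log2/\log(1/p_{20})$.

d) Take independent Poisson variables $n_i$ of mean $1$ and independent copies $\eta_{i1},\eta_{i2},\dots$ of each $\eta_i$. Then $\Pi=\sum_i\sum_{j\leq n_i}\eta_{ij}$ is Poisson with intensity $\sum_i\EE\eta_i$. The conditional expectation of $\Pi-\EE\Pi$ given $(\eta_{i1})_i$ is $(1-e^{-1})\sum_i(\eta_{i1}-\EE\eta_i)$, and Jensen's inequality concludes.
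\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degenerate}]
Let $\cE^*=\sup_{t\leq T}\cE_K(\mu_t)$ and $B=\EE D_0+\cE^*$. Testing with constants, and using that a Poisson variable of mean $v$ has mean absolute deviation of order $\min(v,\sqrt v)$, we get
\begin{equation}\label{eq:Elow}
\cE^*\geq\cE_K(\mu_0)\geq C^{-1}K^{-1/2}.
\end{equation}

\emph{Step 1: upper bound.} Fix $t\leq T$ and let $\eta^{ij}=\tilde a^{(i,j)}_t\delta_{Y^{(i,j)}_t}$, so that $K\nu^K_t=\sum_j\sum_i\eta^{ij}$. For fixed $j$, the $\eta^{ij}$ are independent given the initial positions. By \eqref{eq:line} and \eqref{eq:P},
\[
\sum_i\EE_0\eta^{ij}\leq e^{LT}\,\PP(S_1\geq j)\,K\mu^K_0P_t.
\]
Apply parts d), a) and c) of Lemma \ref{lem:E} to each $j$. This gives
\[
\EE_0\|\nu^K_t-\mu^K_0P_t\|\leq C\sum_{j\geq1}\PP(S_1\geq j)^\kappa\,\cE_K(\mu^K_0P_t).
\]
The series converges by \eqref{eq:S} with some $p>1/\kappa$. By Lemma \ref{lem:E} b) and \eqref{eq:P}, we obtain $\EE_0F_t\leq C(D_0+\cE^*)$.

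Next we bound a higher moment, using Yurinskii's martingale decomposition. Removing the $i$-th family changes $KF_t$ by at most $S_i$. If we reveal the families one by one, $K(F_t-\EE_0F_t)$ is thus a sum of $N^K_0$ martingale increments, the $i$-th being bounded by $S_i+\EE S_1$. By Burkholder's inequality and \eqref{eq:S},
\[
\bigl(\EE_0|F_t-\EE_0F_t|^4\bigr)^{1/4}\leq\frac{C\sqrt{N^K_0}}K\leq C\sqrt{\frac{|\mu_0|+D_0}K}\leq C\bigl(K^{-1/2}+D_0\bigr).
\]
With \eqref{eq:Elow}, this gives $\EE_0[F]_4\leq(\int_0^T\EE_0F_t^4\,\dd t)^{1/4}\leq C(D_0+\cE^*)$. Hence $\EE[F]_4\leq CB$, and $\EE[G]_\infty\leq CB$ by (C.2). Since $D\leq F+G$, we get \eqref{eq:degupper}, as well as
\begin{equation}\label{eq:D4}
\EE[D]_4\leq CB.
\end{equation}

\emph{Step 2: Poissonization.} Assume (I). Then $K\nu^K=\sum_{i\leq N^K_0}Z^i$, where $(Z^i)_{i\geq1}$ may be taken to be an i.i.d.\ sequence, independent of $N^K_0$, of families whose ancestors have law $\bar\mu_0$. Define $\nu'$ by replacing $N^K_0$ with an independent Poisson variable $N'$ of mean $K|\mu_0|$. Then
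\begin{equation}\label{eq:depoisson}
\EE\|\nu^K_t-\nu'_t\|\leq\frac CK\,\EE|N^K_0-N'|\leq C\bigl(I_1(K)+K^{-1/2}\bigr).
\end{equation}
Taking $t=0$ and using \eqref{eq:Elow} and $I_1(K)\leq\EE D_0$, we see that $B\asymp I_1(K)+\cE^*$. With Step 1, this proves the upper bound in \eqref{eq:degtwosided}.

The families of $K\nu'$ that consist of exactly one individual at time $t$ form a Poisson point measure, independent of the other families. Call its intensity $K\mu^\circ_t$. By \eqref{eq:minor} and \eqref{eq:P}, $\mu_t\leq C\mu^\circ_t$. Since $\EE\nu'_t=\mu_t$, Lemma \ref{lem:E} a) and Jensen's inequality give
\begin{equation}\label{eq:single}
\cE_K(\mu_t)\leq C\,\cE_K(\mu^\circ_t)\leq C\,\EE\|\nu'_t-\mu_t\|.
\end{equation}

\emph{Step 3: lower bound.} Let $\Lambda=K^{-1/2}+\sup_{t\leq T}\EE D_t$, and note that $I_1(K)\leq\EE D_0\leq\Lambda$. By \eqref{eq:single}, \eqref{eq:depoisson} and (C.2),
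\[
B\leq C\Bigl(\Lambda+\sup_{t\leq T}\EE F_t\Bigr)\leq C\bigl(\Lambda+\EE[D]_2\bigr).
\]
H\"older's inequality and \eqref{eq:D4} give $\EE[D]_2\leq(\EE[D]_1)^{1/3}(\EE[D]_4)^{2/3}\leq C\Lambda^{1/3}B^{2/3}$. Therefore $B\leq C\Lambda$, which completes the proof of \eqref{eq:degtwosided}.

For Poisson initial data, $\EE D_0=\cE_K(\mu_0)$ dominates both $I_1(K)$ and $C^{-1}K^{-1/2}$. The last assertion follows.
\end{proof}

\section{Extensions}\label{sec:ext}

\begin{rmk}
The arguments apply, with changes of notation only, to finitely many species whose children inherit the species of their parent. The state is then a vector $\mu=(\mu^1,\dots,\mu^n)$, and each species has its own coefficients, which depend on the whole vector. One defines $|\mu|$, $\|\mu\|$ and $\Phi_K(\mu)$ as sums over species, and groups the families by species and by cube. This covers the multi-species system of \textnormal{\cite{FM}} with bounded Lipschitz birth rates and kernels.
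\end{rmk}

The constants in our upper bounds cannot be independent of $T$. In the logistic model of \cite{FMH}, the population dies out almost surely for each $K$, while $|\mu_t|$ converges to a positive limit. The following questions are not settled here.
\begin{itemize}
\item Without ellipticity, the supremum in time can be placed inside the expectation in \eqref{eq:upper}, but we do not know whether this is so in the finer bound \eqref{eq:degupper}.
\item The proof of Theorem \ref{thm:degenerate} uses a moment of the litter sizes of order larger than $1/\kappa$. We do not know whether finite variance suffices, as it does in Theorem \ref{thm:main}.
\item Our estimates are sharp up to constants. We do not identify the leading constants as $K\to\infty$.
\end{itemize}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Phi}]
a) Let $\chi_z(x)=(1-\operatorname{dist}_\infty(x,Q_z))^+$. This function is at least $\1_{Q_z}$, and at most the indicator of the union of the $Q_{z'}$ with $|z'-z|_\infty\leq1$. As $\psi$ is increasing, subadditive and $1$-Lipschitz,
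\[
\psi(K\mu(Q_z))\leq\sum_{|z'-z|_\infty\leq1}\psi(K\nu(Q_{z'}))+K|\langle\mu-\nu,\chi_z\rangle|.
\]
For any choice of signs, $\|\sum_z\pm\chi_z\|_{\BL}\leq C_d$. Hence $\sum_z|\langle\mu-\nu,\chi_z\rangle|\leq C_d\|\mu-\nu\|$, and we sum over $z$.

b) We have $\min(u,\sqrt u)\leq\psi(u)\leq u$, and $\psi(u)/u\to0$ as $u\to\infty$. The claims follow from subadditivity and dominated convergence.

c) Here constants depend on $d$, $q$ and $M$. We decompose space into dyadic shells, as in \cite{FG}. The $j$-th shell, $j\geq0$, is the union of the $Q_z$ with $2^j\leq1+|z|_\infty<2^{j+1}$, and it contains $n_j\asymp2^{jd}$ cubes. Write its $\mu$-mass as $a_j2^{-jq}$, so that $\sum_ja_j\leq C$. By concavity,
\begin{equation}\label{eq:shells}
\Phi_K(\mu)\leq\sum_{j\geq0}\frac{n_j}K\,\psi\Bigl(\frac{Ka_j2^{-jq}}{n_j}\Bigr),
\end{equation}
with equality if $\mu$ is uniform on each shell. Let $J=\lfloor(\log_2K)/(q+d)\rfloor$. Since $\psi(u)\leq u$, the terms with $j>J$ sum to at most $CK^{-q/(q+d)}\leq CR_{d,q}(K)$.

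For $j\leq J$, put $u_j=K2^{-j(q+d)}\geq1$. For $u\geq1$ we have $\psi(u)=u^{1-\alpha}l(u)$, where $l(u)=\sqrt{1+\log u}$ if $d=2$ and $l=1$ otherwise. Also $\psi(au)\leq Ca^{1-\alpha}\psi(u)$ for $u\geq1$ and bounded $a\geq0$. So the $j$-th term of \eqref{eq:shells} is at most
\[
Ca_j^{1-\alpha}K^{-\alpha}\,2^{j(1-\alpha)(q_d-q)}\,l(u_j).
\]
Note that $K^{-\alpha}l(u_j)\leq R_d(K)$ and $l(u_j)\leq C\sqrt{1+J-j}$. If $q>q_d$, the sum over $j\leq J$ is at most $CR_d(K)$. If $q<q_d$, it is at most $CK^{-\alpha}2^{J(1-\alpha)(q_d-q)}\leq CK^{-q/(q+d)}$. If $q=q_d$, H\"older's inequality bounds it by $CR_d(K)(J+1)^\alpha$. This proves the upper bound.

For the lower bound, the uniform law on $Q_0$ satisfies $\Phi_K=R_d(K)$. This settles the case $q>q_d$, and all cases for bounded $K$. For large $K$, take $\mu$ uniform on each shell, with the following masses. If $q<q_d$, take $a_J=1$ and all other $a_j$ equal to zero. The argument of $\psi$ in \eqref{eq:shells} is then of order $1$, so $\Phi_K(\mu)\asymp n_J/K\asymp K^{-q/(q+d)}$. If $q=q_d$, take $a_j=1/(J+1)$ for $j\leq J/2$ and $a_j=0$ otherwise. For these $j$ the argument of $\psi$ is at least $C^{-1}\sqrt K/(J+1)\geq K^{1/4}$. Each of the corresponding terms is then at least $C^{-1}(J+1)^{\alpha-1}R_d(K)$, and their sum is at least $C^{-1}R_{d,q}(K)$. In both cases $|\mu|\leq1$ and $M_q(\mu)\leq C$. Adding the missing mass uniformly on $Q_0$ can only increase $\Phi_K$.
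\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The continuous maps $\pi\colon[0,T]\to\{\mu\in\MM:|\mu|\leq m\}$ form a complete metric space for the uniform distance. For such $\pi$, define $Y^{x,\pi}$ and $P^\pi_t$ as in the statement, with $\pi_s$ in place of $\mu_s$. By (H.2), the Burkholder--Davis--Gundy inequality and Gronwall's lemma,
\[
\EE\sup_{s\leq t}|Y^{x,\pi}_s-Y^{x',\pi'}_s|^2\leq C\Bigl(|x-x'|^2+\int_0^t\|\pi_s-\pi'_s\|^2\,\dd s\Bigr).
\]
On measures of mass at most $m$, the function $g$ is $L$-Lipschitz with values in $[-L,\bar r]$. So the same bound, with another constant, holds for $|P^\pi_tf(x)-P^{\pi'}_tf(x')|^2$ whenever $\|f\|_{\BL}\leq1$.

Taking $\pi=\pi'$ gives $\|P^\pi_tf\|_{\BL}\leq C\|f\|_{\BL}$. Together with the bounds on $g$, this proves \eqref{eq:P}. The flow $(\mu_0P^\pi_t)_{t\leq T}$ has mass at most $e^{\bar rT}|\mu_0|\leq m$. It is weakly continuous, hence continuous for $\|\cdot\|$. Taking $x=x'$ shows that some iterate of $\pi\mapsto(\mu_0P^\pi_t)_{t\leq T}$ is a contraction. Any solution has mass at most $e^{\bar rT}|\mu_0|$, so existence and uniqueness follow.

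Finally, let $f\in C^{1,2}_b([0,T]\times\RR^d)$ with $(1+|x|)|\nabla f|$ bounded. It\^o's formula for $f(t,Y^x_t)\exp\int_0^tg(Y^x_s,\mu_s)\,\dd s$, integrated against $\mu_0(\dd x)$, gives the weak form of \eqref{eq:pde}.
\end{proof}

\end{document}
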